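\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rk}{rk}

\title[The indeterminate moment problem for abelian groups]{The indeterminate moment problem for random abelian groups and the distribution of Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

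\begin{document}

\begin{abstract}
We give a formula for all laws of a random abelian $p$-group which have the same moments as a given law, with no restriction on the growth of the moments. We also find a necessary and sufficient condition on the law of the rank for every group with that rank law to be determined by its moments. For the moments conjectured for Selmer groups, we show that the only solutions with the structure of a Selmer group are mixtures of the even and odd laws of Bhargava, Kane, Lenstra, Poonen and Rains. Without this structure there are many more solutions: modulo $p^2$ they form an infinite-dimensional simplex, whose vertices we compute.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Random abelian groups appear throughout number theory and combinatorics. They model class groups of number fields \cite{CL}, Selmer groups of elliptic curves \cite{PR,BKLPR} and sandpile groups of random graphs \cite{W17,Mes}. The law of such a group is usually identified through its moments, which are the expected numbers of surjections onto fixed groups. The method goes back to Heath-Brown's work on congruent numbers \cite{HB}, where it was already noticed that two different laws can share all of their moments.

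This paper concerns the range in which uniqueness fails. We reduce the problem to moment problems on the geometric lattice $1,p,p^2,\dots$, and use these to describe all of its solutions. We then work out what the conjectured moments of Selmer groups imply about their distribution.

\subsection{Notation}
We fix a prime $p$, put $q=1/p$, and let $\N=\{0,1,2,\dots\}$. The coefficient of $x^j$ in a power series $f$ is written $[x^j]f$. The $q$-series identities that we use are in \cite[Chapters 1--3]{And}.

\begin{definition}
For $n\in\N\cup\{\infty\}$ let $(x;q)_n=\prod_{0\le j<n}(1-xq^j)$ and $(q)_n=(q;q)_n$, and put $\theta=(q;q^2)_\infty$. The Gaussian binomial coefficients, the Rogers--Szeg\H{o} polynomials and the Euler coefficients are
\[
\qb{n}{j}=\frac{(q)_n}{(q)_j(q)_{n-j}},\qquad H_n(x)=\sum_{j=0}^n\qb{n}{j}x^j,\qquad e_j=\frac{q^{\binom j2}}{(q)_j}.
\]
We set $\qb nj=0$ unless $0\le j\le n$, and $e_j=0$ for $j<0$.
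\end{definition}
Euler's identities state that
\begin{equation}\label{euler}
\sum_{j\ge0}e_jz^j=(-z;q)_\infty,\qquad (-1;q)_\infty=2/\theta .
\end{equation}
Gauss's identity states that $H_n(-1)$ equals $(q;q^2)_{n/2}$ for even $n$, and $0$ for odd $n$.

\begin{definition}
Let $\Lambda_k$ be the set of integer vectors $r=(r_1\ge\dots\ge r_k\ge0)$. For $r\in\Lambda_k$ write $|r|=\sum r_i$ and $n_i=r_i-r_{i+1}$, where $r_{k+1}=0$. We identify $r$ with the group
\[
G_r=\prod_{i=1}^k(\Z/p^i\Z)^{n_i},
\]
whose rank is $\rk G_r=r_1$. For $r\in\Lambda_k$ and $\tau\in\Lambda_{k-1}$ define
\[
w(r)=\prod_{i=1}^k\frac{q^{\binom{r_i}2}}{(q)_{n_i}},\qquad b(r,\tau)=\prod_{i=1}^{k-1}\qb{n_i}{\tau_i-r_{i+1}}.
\]
The set $\Lambda_0$ consists of the empty vector, for which we put $\tau_1=0$.
\end{definition}
Thus $b(r,\tau)=0$ unless $r_1\ge\tau_1\ge r_2\ge\dots\ge\tau_{k-1}\ge r_k$.

\begin{definition}
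The moment of a measure $\mu$ at a finite abelian group $A$ is
\[
M_\mu(A)=\sum_G\mu(G)\,\#\Sur(G,A).
\]
A \emph{law} is a probability measure on isomorphism classes of finite abelian groups with all moments finite. It is \emph{determinate} if no other law has the same moments.
\end{definition}

\subsection{Background}
The classical moment problem on $\R$ has two main parts beyond existence: a criterion for determinacy, due to Hamburger, and a description of all solutions, due to Nevanlinna (see \cite{Sch}). For random groups, research has concentrated on sufficient conditions for determinacy. Following \cite{HB,FK,EVW}, Wood \cite{W17} proved determinacy when $M_\mu(A)=O(|{\wedge^2A}|)$. Sawin and Wood \cite{SW} weakened this bound and gave an inversion formula, for which Van Peski \cite{VP} found another proof.

These results stop short of the moments
\begin{equation}\label{selmer moments}
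M_\mu(A)=|\Sym^2A|,
\end{equation}
which we call the \emph{Selmer moments}. Poonen and Rains \cite{PR} and Bhargava \textit{et al.} \cite{BKLPR} predict one law for the Selmer groups of elliptic curves of even rank and another for odd rank. Both laws satisfy Equation \eqref{selmer moments}. Wood \cite[Section 2.2]{W22} raised the question of finding all laws with these moments in the case of $\F_p$-vector spaces, and showed that they are the mixtures of these two.

For groups of higher exponent, the known results need the moments on each parity class separately. Delaunay and Jouhet \cite{DJ} assume that the two classes contribute to the moments in fixed proportions. Nguyen and Wood \cite{NW} prove uniqueness for squares of a prescribed parity. Ellenberg and Landesman \cite{EL}, working over function fields, compute the moments on each class by proving homological stability for an additional double cover.

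Uniqueness also fails for the moments which M\'esz\'aros \cite{Mes} found for sandpile groups of regular graphs of even degree. Recently Fulman, Kaplan, Singhal and Warnaar \cite{FKSW} placed this example in a larger family. For a partition $\kappa$ they consider the measure on finite abelian $p$-groups given, up to normalisation, by
\begin{equation}\label{fksw}
P^{\kappa}(G_r)\propto\prod_{i\ge1}\frac{p^{\kappa_ir_i}\,q^{\binom{r_i+1}2}}{(q^2;q^2)_{\lfloor n_i/2\rfloor}}.
\end{equation}
They show that its moments are $O(p^{|\kappa|\rk A}|{\wedge^2A}|)$. When $\kappa$ has $l$ parts, all distinct, they construct a $2^{l-1}$-parameter family of measures with the same moments. To our knowledge, the full set of solutions had not been described for any of these problems on groups of exponent greater than $p$.

Several of our tools have precedents. Entire functions vanishing at the powers of $p$ are used to prove uniqueness in \cite{W17}. Lemma \ref{inversion} is a version at fixed rank of the inversion formula of \cite{SW,VP}. The second condition in Theorem \ref{main 4} is modelled on de Branges' criterion for weighted polynomial approximation, in the discrete form of Borichev and Sodin \cite{BSo}.

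\subsection{Defining the Selmer laws}
Let $N\ge2$. A finite $\Z/N\Z$-module is of \emph{square type}, with \emph{parity} $\epsilon\in\{0,1\}$, if it is isomorphic to $(\Z/N\Z)^\epsilon\times G\times G$ for some $G$. For $N=p^k$, the group $G_r$ is of square type when $n_1,\dots,n_{k-1}$ are even, and its parity is then that of $r_1$. In this case we define
\begin{equation}\label{selmer laws}
\mu_\epsilon(r)=\begin{cases}\theta\,w(r)\prod_{i=1}^{k-1}H_{n_i}(-1),& r_1\equiv\epsilon \pmod 2,\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
For general $N$, let $\mu_\epsilon$ be the product of these measures over the primes dividing $N$. These are the laws predicted in \cite{BKLPR,DJ} for the $N$-Selmer group of an elliptic curve of rank $\epsilon$. The prediction for all curves is $(\mu_0+\mu_1)/2$.

\subsection{Main results}
There are four main results. The first describes all solutions of the moment problem. Let $\mathcal F$ be the space of real entire functions $F(x)=\sum f_lx^l$ for which $p^{l/2}|f_l|^{1/l}\to0$.

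\begin{theorem}\label{main 1}
Let $k\ge1$ and let $\mu^*$ be a law on $\Lambda_k$. A function $\mu:\Lambda_k\to[0,\infty)$ is a law with the same moments as $\mu^*$ if and only if
\begin{equation}\label{all solutions}
\mu(r)=\mu^*(r)+(-1)^{|r|}w(r)\sum_{\tau\in\Lambda_{k-1}}b(r,\tau)F_\tau(p^{r_1})
\end{equation}
for some functions $F_\tau\in\mathcal F$. These functions are unique. Suppose in addition that $d\in\N$ and that, for each $\tau$,
\[
M_{\mu^*}(G_{(m,\tau)})=O\bigl(p^{\binom m2+dm}\bigr)\quad\text{as }m\to\infty.
\]
Then every $F_\tau$ is a polynomial of degree less than $d$.
\end{theorem}
The sum in Equation \eqref{all solutions} is finite, and the only constraint on the parameters is $\mu\ge0$. Groups of unbounded exponent are covered by Remark \ref{reduction}. The case $d=0$ contains the uniqueness theorem of \cite{W17}, the case $d=1$ contains the Selmer moments, and $d=|\kappa|$ gives all solutions for the measures \eqref{fksw}. In particular, the families of \cite{FKSW} are never complete.

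\begin{corollary}\label{cor fksw}
For every non-empty partition $\kappa$, the laws with the same moments as $P^\kappa$ form an infinite-dimensional convex set.
\end{corollary}

The second result shows that, for groups of square type, the Selmer moments leave only one number undetermined. The moments on the separate parity classes are not needed.

\begin{theorem}\label{main 2}
Let $N\ge2$ and let $X_1,X_2,\dots$ be random finite $\Z/N\Z$-modules of square type. Suppose that $\E\,\#\Sur(X_j,A)\to|\Sym^2A|$ for every finite $\Z/N\Z$-module $A$. Let $\pi_j$ be the probability that $X_j$ has parity $1$. Then, for every $G$,
\[
\mathbb P(X_j\cong G)-(1-\pi_j)\mu_0(G)-\pi_j\mu_1(G)\to0\quad\text{as }j\to\infty .
\]
\end{theorem}

\begin{corollary}\label{cor curves}
Let $\mathcal E$ be an infinite set of elliptic curves over $\Q$ with $E(\Q)[N]=0$, ordered by height. Suppose that the average of $\#\Sur(\Sel_N(E),A)$ over $\mathcal E$ is $|\Sym^2A|$ for every finite $\Z/N\Z$-module $A$.
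\begin{enumerate}
\item If the curves of root number $(-1)^\epsilon$ have positive lower density in $\mathcal E$, then their $N$-Selmer groups have limiting law $\mu_\epsilon$. This density condition holds for both signs when $\mathcal E$ consists of all curves with $E(\Q)[N]=0$.
\item If the root numbers in $\mathcal E$ are equidistributed, then $\Sel_N(E)$ has limiting law $(\mu_0+\mu_1)/2$.
\end{enumerate}
\end{corollary}

The third result shows that none of the conditions defining square type can be dropped, and that Wood's classification does not extend beyond vector spaces. For $s,n\in\N$ let $\bar s\in\{0,1\}$ be the parity of $s$, and put
\begin{equation}\label{K def}
K_{s,n}(x)=\frac1{1+x}\left(\frac{x^{\bar s}H_n(-1)}{(x;q)_\infty}-(-1)^n\theta\,x^sH_n(x)\right).
\end{equation}
For $1\le\ell<k$ and $j\in\N$ define a function on $\Lambda_k$ by
\begin{equation}\label{vertices}
\nu_{\ell,j}(r)=\theta\,(q)_j\,w(r)\,\bigl([x^j]K_{r_{\ell+1},n_\ell}\bigr)\prod_{i<k,\ i\ne\ell}H_{n_i}(-1).
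\end{equation}

\begin{theorem}\label{main 3}
Let $1\le\ell<k$. Consider the laws on $\Lambda_k$ which satisfy Equation \eqref{selmer moments} for all $A\in\Lambda_k$, and under which $n_i$ is almost surely even for all $i<k$ other than $\ell$. They are exactly the measures
\[
t_0\mu_0+t_1\mu_1+\sum_{j\ge0}v_j\nu_{\ell,j},
\]
where the weights are non-negative and sum to $1$. The weights are unique. For $k=2$ this is the complete list of laws with the Selmer moments.
\end{theorem}
For example, $\nu_{1,0}$ is obtained from $\mu_0$ by subtracting $(-1)^a\theta^2e_a$ from the mass of $\F_p^a$ for every $a$. It gives the group $\Z/p\Z$ probability $\theta^2/(1-q)$, which tends to $1$ as $p\to\infty$. For $k\ge2$, both $\mu_0$ and $\mu_1$ give this group probability zero.

The last result is a criterion for determinacy. For $S\subset\N$ put
\[
\Phi_S(a)=\sum_{s\in S,\ s<a}(a-s).
\]
A \emph{run} of $S$ is a maximal subset of consecutive integers. We call a finite set $S\subset\{1,2,\dots\}$ \emph{admissible} if every run that does not contain $1$ has even length.

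\begin{theorem}\label{main 4}
Let $\rho$ be a probability measure on $\N$ with $\sum_a\rho(a)p^{ma}<\infty$ for all $m$. For $\epsilon\in\{0,1\}$ put
\[
I_\epsilon=\inf_S\sum_{a\ge1,\ a\notin S}\rho(a)p^{\Phi_S(a)},
\]
where $S$ ranges over the admissible sets with $|S|\equiv\epsilon\pmod2$.
\begin{enumerate}
\item The law on $\F_p$-vector spaces whose rank has law $\rho$ is determinate if and only if $I_0=\rho(0)I_1=0$.
\item Every law on finite abelian $p$-groups whose rank has law $\rho$ is determinate if and only if $I_0=\rho(0)I_1=0$ and there do not exist an infinite set $S\subset\{1,2,\dots\}$ and a constant $C$ such that
\begin{equation}\label{lacunary}
\rho(s)\ge p^{-Cs-\Phi_S(s)}\quad\text{for all }s\in S.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Outline}
Section \ref{statement} writes the moment problem as an explicit linear system. In Section \ref{transform} we transform this system into independent problems in one variable, which are solved in Section \ref{lattice}. Section \ref{selmer} studies the support and sign of the solutions attached to the Selmer moments. Theorems \ref{main 1}, \ref{main 2} and \ref{main 3} and the corollaries are proved in Section \ref{proofs}, and Theorem \ref{main 4} in Section \ref{determinacy}. Appendix \ref{app H} contains the positivity properties of $H_n(x)$ that we need, and Appendix \ref{app moments} contains two standard facts of moment theory.

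\section{Statement of the moment problem}\label{statement}
We first compute the coefficients of the moment equations. For $r,m\in\Lambda_k$, decomposing into cyclic factors gives
\begin{equation}\label{hom count}
\#\Hom(G_r,G_m)=p^{\sum r_im_i},\qquad |\Sym^2G_m|=p^{\sum m_i(m_i+1)/2}.
\end{equation}
Sorting homomorphisms by their image gives
\begin{equation}\label{hom sur}
\#\Hom(G,A)=\sum_{B\subset A}\#\Sur(G,B).
\end{equation}
Hence the moments and the averages of $\#\Hom(\cdot,A)$ determine each other. For $p$-groups, they are all finite exactly when $p^{\rk G}$ has finite moments of every order.

\begin{lemma}\label{sur count}
Let $r,m\in\Lambda_k$. If $r_i\ge m_i$ for all $i$, then
\[
\#\Sur(G_r,G_m)=\prod_{i=1}^kp^{r_im_i}\frac{(q)_{r_i-m_{i+1}}}{(q)_{r_i-m_i}}.
\]
Otherwise there are no surjections.
\end{lemma}
\begin{proof}
A homomorphism to $G_m$ is surjective when its $m_1$ coordinates are linearly independent modulo $p$. The reduction of a uniformly random homomorphism $G_r\to\Z/p^i\Z$ is uniform in a subspace $V_i\subset\Hom(G_r,\F_p)$ of dimension $r_i$, and $V_k\subset\dots\subset V_1$. Choosing the coordinates in the order $i=k,\dots,1$, we find that the probability of independence is
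\[
\prod_{i=1}^k\ \prod_{m_{i+1}\le j<m_i}(1-q^{r_i-j})
\]
if $r_i\ge m_i$ for all $i$, and zero otherwise. We multiply this by the first formula in Equation \eqref{hom count}.
\end{proof}

\begin{remark}\label{reduction}
The law of a random finite abelian $p$-group, or of a random finitely generated $\Z_p$-module $X$, is determined by the laws of the quotients $X/p^kX$. Also $\#\Sur(X,A)=\#\Sur(X/p^kX,A)$ when $p^kA=0$. Two such laws therefore have the same moments exactly when their reductions are related by Equation \eqref{all solutions} for every $k$.
\end{remark}

\section{Transformation of the moment problem}\label{transform}
Only finitely many elements of $\Lambda_k$ have a given rank. We use this to invert the moment equations in every variable except the rank, with no questions of convergence.

\begin{definition}
The \emph{transform} of $\mu:\Lambda_k\to\R$ is the function of $(a,\tau)\in\Lambda_k$ given by
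\[
\varphi(a,\tau)=\frac1{|\Sym^2G_{(a,\tau)}|}\sum_{r:\,r_1=a}\mu(r)\,\#\Sur(G_r,G_{(a,\tau)}).
\]
\end{definition}

\begin{lemma}\label{separation}
If $\mu\ge0$, then $\varphi\ge0$ and, for $(m,\tau)\in\Lambda_k$,
\begin{equation}\label{one variable}
\frac{M_\mu(G_{(m,\tau)})}{|\Sym^2G_{(m,\tau)}|}=\sum_{a\ge m}e_{a-m}\,\varphi(a,\tau).
\end{equation}
\end{lemma}
\begin{proof}
We combine Lemma \ref{sur count} with the identity $\binom a2-am+\binom{m+1}2=\binom{a-m}2$ and regroup the factors. This gives
\begin{equation}\label{kernel}
\frac{w(r)\,\#\Sur(G_r,G_{(m,\tau)})}{|\Sym^2G_{(m,\tau)}|}=e_{r_1-m}\,U(\tau,r),
\end{equation}
where
\[
U(\tau,r)=\prod_{i=1}^{k-1}q^{\binom{r_{i+1}-\tau_i}2}\qb{r_i-\tau_i}{r_{i+1}-\tau_i}.
\]
Both sides vanish if $r_1<m$ or if $r_{i+1}<\tau_i$ for some $i$. The case $m=r_1$ shows that
\begin{equation}\label{phi U}
\varphi(a,\tau)=\sum_{r:\,r_1=a}U(\tau,r)\frac{\mu(r)}{w(r)}.
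\end{equation}
Multiplying Equation \eqref{kernel} by $\mu(r)/w(r)$ and summing over $r$ proves the lemma.
\end{proof}

\begin{lemma}\label{inversion}
The map $\mu\mapsto\varphi$ is a bijection on the real functions on $\Lambda_k$, with inverse
\[
\mu(r)=w(r)\sum_{\tau\in\Lambda_{k-1}}(-1)^{|r|-r_1+|\tau|}\,b(r,\tau)\,\varphi(r_1,\tau).
\]
\end{lemma}
\begin{proof}
The case $k=1$ is Equation \eqref{phi U}. For $k\ge2$ fix $a$. In that equation, $\tau$ and $(r_2,\dots,r_k)$ range over the same finite set. It is therefore enough to check, for $\sigma$ and $\tau$ in this set, that
\[
\sum_{r:\,r_1=a}U(\tau,r)(-1)^{|r|-a+|\sigma|}b(r,\sigma)=\delta_{\sigma,\tau}.
\]
The variable $j=r_k$ occurs only in the factors with $i=k-1$. Write $c=r_{k-1}$, $s=\sigma_{k-1}$ and $t=\tau_{k-1}$. The sum over $j$ is
\[
\sum_j(-1)^{s-j}q^{\binom{j-t}2}\qb{c-t}{j-t}\qb{c-j}{s-j}
=\qb{c-t}{s-t}\sum_j(-1)^{s-j}q^{\binom{j-t}2}\qb{s-t}{j-t}.
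\]
By the $q$-binomial theorem this is $1$ if $s=t\le c$, and $0$ otherwise. The condition $t\le c$ holds whenever the remaining factors of $U$ are non-zero. Indeed, $r_{k-1}\ge\tau_{k-2}\ge\tau_{k-1}$ if $k>2$, and $r_1=a\ge\tau_1$ if $k=2$. We now sum over $r_{k-1},\dots,r_2$ in the same way.
\end{proof}

\section{The moment problem on the lattice}\label{lattice}
For fixed $\tau$, Equation \eqref{one variable} is a moment problem on the lattice $1,p,p^2,\dots$. In this section we solve its homogeneous version.

\begin{definition}
A sequence $u:\N\to\R$ is \emph{null} if, for every $m\in\N$, the series $\sum_au(a)p^{ma}$ converges absolutely and has sum $0$. For $S\subset\N$ put
\[
P_S(z)=\prod_{s\in S}(1-q^sz),
\]
so that $P_\N(z)=(z;q)_\infty$.
\end{definition}

\begin{lemma}
For $a\in\N\setminus S$ we have
\begin{equation}\label{lattice bound}
(q)_\infty^2\,p^{\Phi_S(a)}\le|P_S(p^a)|\le p^{\Phi_S(a)}.
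\end{equation}
There is also a constant $c_0>0$, depending only on $p$, such that
\begin{equation}\label{circle bound}
|P_S(z)|\ge c_0P_S(-|z|)\quad\text{for }|z|=p^{j+1/2},\ j\in\N.
\end{equation}
\end{lemma}
\begin{proof}
The factor $|1-p^{a-s}|$ equals $p^{a-s}(1-q^{a-s})$ for $s<a$, and $1-q^{s-a}$ for $s>a$. This gives Equation \eqref{lattice bound}. Since $|1-q^sz|\ge\bigl|1-q^s|z|\bigr|$, Equation \eqref{circle bound} holds with the convergent product $c_0=\prod_{i\in\Z}|1-p^{i+1/2}|/(1+p^{i+1/2})$.
\end{proof}

\begin{lemma}\label{null lemma}
A sequence $u$ is null if and only if $u(a)=(-1)^ae_aF(p^a)$ for some $F\in\mathcal F$, and $F$ is then unique. If moreover $u(a)=O(e_ap^{(d-1)a})$ with $d\in\N$, then $F$ is a polynomial of degree less than $d$.
\end{lemma}
\begin{proof}
The sequence is null exactly when $\sum u(a)z^a$ is entire and vanishes at $1,p,p^2,\dots$. Equivalently,
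\begin{equation}\label{factor}
\sum_au(a)z^a=(z;q)_\infty\,g(z)
\end{equation}
for a real entire function $g$. Every such $g$ has a unique Newton expansion
\[
g(z)=\sum_{l\ge0}g_l\prod_{i=1}^l(z-q^i),\qquad g_l\in\R,\quad |g_l|^{1/l}\to0.
\]
To see this, note that the values $g(q),g(q^2),\dots$ determine the coefficients successively, as the divided differences
\[
g_l=\frac1{2\pi\mathrm i}\oint_{|\zeta|=R}\frac{g(\zeta)\,d\zeta}{\prod_{i=1}^{l+1}(\zeta-q^i)}.
\]
For each large $R$, this integral is $O((R-1)^{-l})$, and the interpolation remainder after $l$ terms is $O((|z|+1)^l(R-1)^{-l})$. Conversely, any series of this form defines an entire function.

Put $f_l=(-1)^lq^{l(l+1)/2}g_l$. The condition on $g_l$ says precisely that $F=\sum f_lx^l$ lies in $\mathcal F$. The right side of Equation \eqref{factor} becomes
\[
\sum_lf_l\,(z;q)_\infty\prod_{i=1}^l(1-p^iz)=\sum_lf_l\,(p^lz;q)_\infty .
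\]
This series converges locally uniformly. By Equation \eqref{euler}, its coefficient of $z^a$ is $(-1)^ae_aF(p^a)$, which proves the first assertion.

Under the growth hypothesis, the left side of Equation \eqref{factor} is bounded by a multiple of $(-p^{d-1}|z|;q)_\infty$. For $|z|\ge1$ this is $O(|z|^{d-1}(-|z|;q)_\infty)$. Equation \eqref{circle bound} then gives $g(z)=O(|z|^{d-1})$ on the circles $|z|=p^{j+1/2}$. By Liouville's theorem $g$ is a polynomial of degree less than $d$, so $f_l=0$ for $l\ge d$.
\end{proof}

In Section \ref{determinacy} we will also need null sequences with prescribed support.

\begin{lemma}\label{residue lemma}
Let $S\subset\N$ be infinite. Put $u(s)=1/P_S'(p^s)$ for $s\in S$, and $u(a)=0$ otherwise. Then $u$ is null, and $|u(s)|\le(q)_\infty^{-2}p^{s-\Phi_S(s)}$.
\end{lemma}
\begin{proof}
Since $P_S'(p^s)=-q^sP_{S\setminus\{s\}}(p^s)$, the bound is a case of Equation \eqref{lattice bound}. It gives absolute convergence, because $\Phi_S(s)/s\to\infty$. By Equation \eqref{circle bound}, the integral of $z^m/P_S(z)$ over $|z|=p^{j+1/2}$ tends to zero as $j\to\infty$. Hence the residues $u(s)p^{ms}$ sum to zero.
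\end{proof}

\section{Solutions with the Selmer moments}\label{selmer}
For the Selmer moments, the functions $F_\tau$ in Theorem \ref{main 1} will be constants. It is convenient to collect them into a linear functional.

\begin{definition}
Let $L$ be a real linear functional on the span of the monomials $x^\tau=x_1^{\tau_1}\cdots x_{k-1}^{\tau_{k-1}}$, $\tau\in\Lambda_{k-1}$. For $r\in\Lambda_k$ put
\begin{align}
B_r&=\sum_\tau b(r,\tau)x^\tau=\prod_{i=1}^{k-1}x_i^{r_{i+1}}H_{n_i}(x_i),\label{B def}\\
\mu^L(r)&=\frac\theta2\,w(r)\left(\prod_{i=1}^{k-1}H_{n_i}(-1)+(-1)^{|r|}L(B_r)\right).\label{muL def}
\end{align}
\end{definition}
We first translate conditions on the support of $\mu^L$ into conditions on $L$.

\begin{lemma}\label{parity lemma}
Let $1\le i<k$, and suppose that $\mu^L(r)=0$ whenever $n_i=1$. Then $c_\tau=(-1)^{|\tau|}L(x^\tau)$ takes the same value at any two elements of $\Lambda_{k-1}$ which differ only in the $i$th coordinate.
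\end{lemma}
\begin{proof}
Fix $s\in\N$ and consider the vectors $r$ with $r_i=s+1$ and $r_{i+1}=s$. As $H_1(-1)=0$, we have $L(B_r)=0$. Write
\[
B_r=B'\,x_i^s(1+x_i)\,B'',
\]
where $B'$ and $B''$ are the products of the factors in Equation \eqref{B def} with index below and above $i$. They depend on $(r_1,\dots,r_{i-1})$ and $(r_{i+2},\dots,r_k)$ respectively, and these two vectors can be chosen independently.

Every monomial in $B'$ has weakly decreasing exponents which are at least $s+1$. Moreover, $B'$ equals $x_1^{r_1}\cdots x_{i-1}^{r_{i-1}}$ plus terms of lower degree. By induction on the degree, the polynomials $B'$ span all such monomials.

Every monomial in $B''$ has weakly decreasing exponents which are at most $s$. Moreover, $B''$ equals $x_{i+1}^{r_{i+2}}\cdots x_{k-1}^{r_k}$ plus terms of higher degree. There are finitely many such monomials, so by downward induction the polynomials $B''$ span them all.

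Therefore $L(x^\tau(1+x_i))=0$ whenever $\tau_i=s$ and raising $\tau_i$ to $s+1$ keeps $\tau$ in $\Lambda_{k-1}$. This says that $c_\tau$ is unchanged by such a step.
\end{proof}

For a real linear functional $\lambda$ on $\R[x]$ and $s,n\in\N$, define
\[
T_\lambda(s,n)=H_n(-1)+(-1)^n\lambda\bigl(x^sH_n(x)\bigr).
\]

\begin{lemma}\label{support lemma}
The functions $\mu^L$ which are supported on groups of square type are exactly
\begin{equation}\label{segment}
\tfrac12(1+c)\mu_0+\tfrac12(1-c)\mu_1,\qquad c\in\R.
\end{equation}
For $1\le\ell<k$, those which vanish unless $n_i$ is even for all $i<k$, $i\ne\ell$, are exactly
\begin{equation}\label{one level}
\frac\theta2\,w(r)\,T_\lambda(r_{\ell+1},n_\ell)\prod_{i<k,\ i\ne\ell}H_{n_i}(-1),
\end{equation}
where $\lambda$ is arbitrary.
\end{lemma}
\begin{proof}
In the first case we lower the coordinates of $\tau$ to zero, starting from the last. Lemma \ref{parity lemma} shows that $c_\tau$ is a constant $c$. Thus $L$ is $c$ times evaluation at $(-1,\dots,-1)$. For any such $L$,
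\[
(-1)^{|r|}L(B_r)=(-1)^{r_1}c\prod_{i<k}H_{n_i}(-1),
\]
which gives Equation \eqref{segment}.

In the second case we lower the coordinates after $\tau_\ell$ to zero, and those before it to $\tau_\ell$. This shows that $c_\tau$ depends only on $\tau_\ell$. Thus $L$ consists of setting $x_i=-1$ for $i\ne\ell$ and then applying a functional $\lambda$ in the variable $x_\ell$. For any such $L$,
\[
(-1)^{|r|}L(B_r)=(-1)^{r_1-r_{\ell+1}}\lambda\bigl(x^{r_{\ell+1}}H_{n_\ell}(x)\bigr)\prod_{i<k,\ i\ne\ell}H_{n_i}(-1).
\]
Where the last product is non-zero, $r_1-r_{\ell+1}\equiv n_\ell\pmod2$. This gives Equation \eqref{one level}. In both cases Gauss's identity shows that the resulting function has the stated support.
\end{proof}

It remains to decide when the function \eqref{one level} is non-negative.

\begin{lemma}\label{simplex lemma}
The non-negative functions of the form $T_\lambda$ are exactly
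\begin{equation}\label{T decomposition}
T(s,n)=2t_{\bar s}H_n(-1)+2\sum_{j\ge0}v_j(q)_j\,[x^j]K_{s,n},
\end{equation}
where $t_0,t_1,v_0,v_1,\dots$ are non-negative and sum to $1$. The weights are unique.
\end{lemma}
\begin{proof}
The numbers $c=\lambda(1)$ and $y_j=-\lambda(x^j(1+x))=T_\lambda(j,1)$, for $j\in\N$, determine $\lambda$ and can be prescribed freely. For $\sigma\in\{0,1\}$ put
\begin{equation}\label{QW def}
\begin{split}
Q_{s,n}(x)&=\frac{x^sH_n(x)-(-1)^sH_n(-1)}{1+x},\\
W_\sigma(x)&=\frac1{1+x}\left(\frac{x^\sigma}{\theta\,(x;q)_\infty}-(-1)^\sigma\right).
\end{split}
\end{equation}
Then $Q_{s,n}$ is a polynomial. Since $H_n(-1)=0$ for odd $n$, we have
\begin{align}
T_\lambda(s,n)&=\bigl(1+(-1)^sc\bigr)H_n(-1)-(-1)^n\sum_jy_j\,[x^j]Q_{s,n},\label{T expand}\\
K_{s,n}&=\theta\bigl(H_n(-1)W_{\bar s}-(-1)^nQ_{s,n}\bigr).\label{K expand}
\end{align}
We also have $W_0+W_1=1/(\theta(x;q)_\infty)$, so that
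\begin{equation}\label{W sum}
[x^j](W_0+W_1)=\frac1{\theta\,(q)_j}.
\end{equation}

Suppose that $T_\lambda\ge0$. Then $y_j\ge0$. Divide Equation \eqref{T expand} by $H_n(-1)$, take $s=\sigma\in\{0,1\}$, and let $n\to\infty$ through even values. By Lemma \ref{H lemma} and monotone convergence, the numbers
\begin{equation}\label{weights}
t_\sigma=\frac12\Bigl(1+(-1)^\sigma c-\sum_jy_j\,[x^j]W_\sigma\Bigr),\qquad v_j=\frac{y_j}{2\theta\,(q)_j}
\end{equation}
are non-negative. They sum to $1$ by Equation \eqref{W sum}. Eliminating $c$ from Equation \eqref{T expand} and using Equation \eqref{K expand} gives Equation \eqref{T decomposition}.

Conversely, let non-negative weights with sum $1$ be given. Define $y_j$ and $c$ by the formulas for $v_j$ and $t_0$ in Equation \eqref{weights}. The formula for $t_1$ then holds by Equation \eqref{W sum}. So $T_\lambda$ is given by Equation \eqref{T decomposition}, which is non-negative by Lemma \ref{H lemma}.

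Finally, Equation \eqref{T decomposition} gives $T(j,1)=2\theta(q)_jv_j$, which determines $v_j$. The values $T(0,0)$ and $T(1,0)$ then determine $t_0$ and $t_1$.
\end{proof}

\section{Proofs of main theorems}\label{proofs}
We now combine the results of Sections \ref{transform}, \ref{lattice} and \ref{selmer}.

\begin{proof}[Proof of Theorem \ref{main 1}]
Let $\varphi$ and $\varphi^*$ be the transforms of $\mu$ and $\mu^*$. Fix $\tau\in\Lambda_{k-1}$ and put
\[
u(j)=e_j\,(\varphi-\varphi^*)(\tau_1+j,\tau),\qquad j\in\N.
\]
For $j,m\in\N$ we have
\[
e_{j-m}=q^{m(m+1)/2}\,e_j\prod_{0\le i<m}(p^j-p^i).
\]
By Lemma \ref{separation}, the moments of $\mu$ and $\mu^*$ at $G_{(\tau_1+m,\tau)}$ therefore agree exactly when $\sum_ju(j)\prod_{i<m}(p^j-p^i)$ converges absolutely and has sum zero. The products form a basis of the polynomials in $p^j$. So these moments agree for all $m$ if and only if $u$ is null.

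The space $\mathcal F$ is invariant under dilation of the variable. By Lemma \ref{null lemma}, $u$ is null if and only if
\[
(\varphi-\varphi^*)(a,\tau)=(-1)^{a+|\tau|}F_\tau(p^a)\quad\text{for }a\ge\tau_1,
\]
for some $F_\tau\in\mathcal F$, which is unique. By Lemma \ref{inversion}, these equations for all $\tau$ are equivalent to Equation \eqref{all solutions}. Both measures have zero moment at every group outside $\Lambda_k$, and the moment at the trivial group shows that $\mu$ has mass $1$.

The terms in Equation \eqref{one variable} are non-negative and the first is $\varphi(m,\tau)$. Under the growth hypothesis, $\varphi(a,\tau)$ and $\varphi^*(a,\tau)$ are therefore $O(p^{(d-1)a})$. The degree bound now follows from Lemma \ref{null lemma}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor fksw}]
For $j\in\N$ consider the function $\eta_j(r)=(-1)^{|r|}w(r)b(r,j)$ on $\Lambda_2$. It is supported on $r_2\le j\le r_1$, where it is $O(q^{\binom{r_1}2})$. Since $\kappa_1\ge1$, Equation \eqref{fksw} shows that $|\eta_j|\le C_jP^\kappa$ for a constant $C_j$. Applying Theorem \ref{main 1} to $P^\kappa$ conditioned on $\Lambda_2$, we see that all moments of $\eta_j$ vanish. So $P^\kappa\pm\eta_j/C_j$ are laws with the moments of $P^\kappa$. The functions $\eta_j$ are linearly independent, because $\eta_j(i,i)\ne0$ exactly when $i=j$.
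\end{proof}

\begin{lemma}\label{identify}
The laws on $\Lambda_k$ with the Selmer moments are exactly the non-negative functions $\mu^L$.
\end{lemma}
\begin{proof}
Let $\mu^*$ be the function \eqref{muL def} with $L=0$, which is non-negative. By Lemma \ref{inversion} and Equation \eqref{B def}, its transform is the constant $\theta/2$. Equations \eqref{one variable} and \eqref{euler} show that it has the Selmer moments. We apply Theorem \ref{main 1} with $d=1$, and put $L(x^\tau)=2F_\tau/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2}]
For $N=p^k$, Lemmas \ref{identify} and \ref{support lemma} show that $\mu_0$ and $\mu_1$ are laws with the Selmer moments. By multiplicativity this holds for every $N$.

Let $X$ be a random $\Z/N\Z$-module of square type with the Selmer moments, and let $t_\epsilon$ be the probability that it has parity $\epsilon$. We claim that its law is $t_0\mu_0+t_1\mu_1$. For $N=p^k$ this follows from the same two lemmas. We proceed by induction on the number of prime factors.

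Write $N=p^kN'$ with $p\nmid N'$ and $N'>1$, and correspondingly $X=Y\times X'$. The three modules have the same parity. We use $\mu_\epsilon$ and $\mu'_\epsilon$ for the laws modulo $p^k$ and $N'$. By induction, $X'$ has law $t_0\mu_0'+t_1\mu_1'$. For a finite $\Z/N'\Z$-module $A'$, the function
\[
G\mapsto\frac{\E\bigl[\mathbf 1_{Y\cong G}\,\#\Sur(X',A')\bigr]}{|\Sym^2A'|}
\]
is a law on $\Lambda_k$ of square type with the Selmer moments. The parity of $Y$ is that of $X'$, so the known law of $X'$ shows that this function gives mass $t_\epsilon$ to parity $\epsilon$. The prime power case now yields, for $G$ of parity $\epsilon$,
\[
\E\bigl[\mathbf 1_{Y\cong G}\,\#\Sur(X',A')\bigr]=t_\epsilon\,\mu_\epsilon(G)\,|\Sym^2A'|.
\]
Taking $A'$ trivial gives $\mathbb P(Y\cong G)=t_\epsilon\mu_\epsilon(G)$. When this is positive, the law of $X'$ conditioned on $Y\cong G$ has the Selmer moments and parity $\epsilon$. By induction it is $\mu'_\epsilon$, which proves the claim.

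By Lemma \ref{compactness}, every subsequence of $(X_j)$ has a further subsequence converging in total variation to a law with the Selmer moments. The limit is of square type, and gives parity $1$ the probability $\lim\pi_j$. The claim identifies this limit, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor curves}]
If $E(\Q)[p]=0$, then $\Sel_{p^k}(E)\cong\Sel_{p^\infty}(E)[p^k]$ (see \cite[Section 5]{BKLPR}). By the alternating pairing of Cassels \cite{Cas}, $\Sel_{p^\infty}(E)\cong(\Q_p/\Z_p)^s\times G\times G$ with $G$ finite. By the $p$-parity theorem \cite{DD}, $(-1)^s$ is the root number of $E$, for every $p$. Thus $\Sel_N(E)$ is of square type, with parity given by the root number.

Theorem \ref{main 2}, applied to a uniformly random curve of bounded height, now gives both limiting laws. For the last sentence of part (1), the curves with non-trivial rational torsion have density zero, and Bhargava and Shankar \cite{BSh} construct a family of positive density in which the root numbers are equidistributed.
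\end{proof}

\begin{proof}[Proof of Theorem \ref{main 3}]
By Lemmas \ref{identify} and \ref{support lemma}, the laws in question are the non-negative functions \eqref{one level}. Every pair $(s,n)\in\N^2$ occurs as $(r_{\ell+1},n_\ell)$ for some $r$ with $n_i=0$ for all other $i<k$. Hence the function \eqref{one level} determines $T_\lambda$, and is non-negative exactly when $T_\lambda$ is. We substitute Equation \eqref{T decomposition} and compare with Equations \eqref{selmer laws} and \eqref{vertices}. The theorem is then a restatement of Lemma \ref{simplex lemma}.
\end{proof}

\section{Determinacy and the law of the rank}\label{determinacy}
In this section we prove Theorem \ref{main 4}. By Equation \eqref{hom sur}, two laws on $\F_p$-vector spaces have the same moments exactly when their difference is a null sequence.

\begin{proof}[Proof of Theorem \ref{main 4}(1)]
Suppose that $\rho$ is not determinate. Then there is a non-zero null sequence $u\ge-\rho$. Let $a_0$ be the least point of its support, let $(-1)^\epsilon$ be the sign of $u(a_0)$, and put $c=(q)_\infty^2|u(a_0)|$.

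Call a finite set $S$ of integers greater than $a_0$ \emph{good} if $|S|\equiv\epsilon\pmod 2$ and every run that does not contain $a_0+1$ has even length. For such a set, $P_S(p^{a_0})>0$ and $(-1)^\epsilon P_S(p^a)\ge0$ for $a>a_0$. Since $u$ is null,
\[
0=|u(a_0)|P_S(p^{a_0})+\sum_{a>a_0}u(a)|P_S(p^a)|.
\]
Using $u\ge-\rho$ and Equation \eqref{lattice bound}, we obtain
\begin{equation}\label{good bound}
\sum_{a>a_0,\ a\notin S}\rho(a)p^{\Phi_S(a)}\ge c\quad\text{for every good }S.
\end{equation}
If $a_0=0$, this says that $I_\epsilon\ge c$. When $\epsilon=1$ we also have $\rho(0)\ge|u(0)|>0$.

If $a_0\ge1$, we show that $I_0\ge c$. Let $S$ be admissible and of even size, and let $S'$ be its part above $a_0$. There are three cases.
\begin{itemize}
\item If $|S'|\equiv\epsilon$, then $S'$ is good. Also $\Phi_{S'}\le\Phi_S$.
\item If $|S'|\not\equiv\epsilon$ and $S'\ne S$, add to $S'$ the least integer above $a_0$ that it does not contain. The new set $S''$ is good. Also $\Phi_{S''}\le\Phi_S$, because the added point replaces a smaller point of $S$.
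\item If $|S'|\not\equiv\epsilon$ and $S'=S$, then $\epsilon=1$. Hence $\rho(a_0)\ge|u(a_0)|\ge c$, and $a_0\notin S$.
\end{itemize}
In the first two cases Equation \eqref{good bound} shows that the sum in the definition of $I_0$ is at least $c$. In the third case its term $a=a_0$ is at least $c$.

Conversely, suppose that $I_\epsilon>0$, and that $\rho(0)>0$ if $\epsilon=1$. Choose $0<\delta\le(q)_\infty^2I_\epsilon$ with $\rho(0)+(-1)^\epsilon\delta\ge0$, and define a functional on $\R[z]$ by
\[
\lambda(P)=\sum_{a\ge1}\rho(a)P(p^a)-(-1)^\epsilon\delta P(1).
\]
For admissible $S$, the polynomial $(-1)^{|S|}P_S$ is non-negative on $\Omega=\{p,p^2,\dots\}$, and $0<P_S(1)\le1$. Therefore $\lambda((-1)^{|S|}P_S)\ge0$. This is clear if $|S|\not\equiv\epsilon$, and otherwise follows from Equation \eqref{lattice bound} and the choice of $\delta$.

By Lemma \ref{cone}, $\lambda$ is non-negative on every polynomial which is non-negative on the closed set $\Omega$. The Riesz--Haviland theorem \cite[Chapter 1]{Sch} states that such a functional is integration against a positive measure on $\Omega$. Adding the mass $\rho(0)+(-1)^\epsilon\delta$ at $z=1$ gives a law different from $\rho$ with the same moments.
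\end{proof}

\begin{proof}[Proof of Theorem \ref{main 4}(2)]
By part (1), the condition $I_0=\rho(0)I_1=0$ is necessary, so we assume it throughout.

Suppose that $X$ and $X'$ have the same moments but different laws, and that $\rk X$ has law $\rho$. By part (1), $\rk X'$ also has law $\rho$. By Remark \ref{reduction} and Lemma \ref{inversion}, there is a group $A$ for which the sequence
\[
u(a)=\E\bigl[\mathbf 1_{\rk X'=a}\,\#\Sur(X',A)\bigr]-\E\bigl[\mathbf 1_{\rk X=a}\,\#\Sur(X,A)\bigr]
\]
is not identically zero. It satisfies $|u(a)|\le|A|^a\rho(a)$. It is null, because $p^{m\rk G}\,\#\Sur(G,A)$ is the sum of $\#\Sur(G,B)$ over the subgroups $B\subset A\times\F_p^m$ which project onto $A$.

Let $a_0$ be the least point of the support of $u$, and put $c=(q)_\infty^2|u(a_0)|$. Define a set $S$ of integers greater than $a_0$ by the rule
\[
a\in S\iff|u(a)|\,p^{\Phi_S(a)}\ge c\,2^{-a}.
\]
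This is a valid recursion, since $\Phi_S(a)$ involves only the elements of $S$ below $a$. If $S$ were finite, then $\sum_au(a)P_S(p^a)=0$ and Equation \eqref{lattice bound} would give
\[
c\le\sum_{a>a_0,\ a\notin S}|u(a)|\,p^{\Phi_S(a)}<c\sum_{a\ge1}2^{-a}=c.
\]
So $S$ is infinite. On $S$ we have $\rho(s)\ge c\,(2|A|)^{-s}p^{-\Phi_S(s)}$, which implies Equation \eqref{lacunary}.

Conversely, suppose that Equation \eqref{lacunary} holds, with $C\in\N$. Put $D=C+2$ and $S'=S\cap[D,\infty)$, so that $\Phi_{S'}(s)\ge\Phi_S(s)-Ds$. For $s\in S'$ let $u(s)=q^{2Ds}/P'_{S'}(p^s)$. By Lemma \ref{residue lemma},
\begin{equation}\label{u properties}
|u(s)|\le(q)_\infty^{-2}q^s\rho(s),\qquad\sum_{s\in S'}u(s)p^{ms}=0\quad\text{for }m\ge2D.
\end{equation}
Write $\prod_{i=0}^{D-1}(z-q^i)=\sum_{j=0}^D\gamma_jz^j$. Define $\eta$ on $\Lambda_2$ by $\eta(s,s-j)=\gamma_ju(s)$ for $s\in S'$ and $0\le j\le D$, and by zero elsewhere. For $m\in\Lambda_2$, Equation \eqref{hom count} gives
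\[
\sum_r\eta(r)\,\#\Hom(G_r,G_m)=\prod_{i=0}^{D-1}(q^{m_2}-q^i)\sum_{s\in S'}u(s)p^{(m_1+m_2)s}.
\]
The product vanishes if $m_2<D$. The sum vanishes if $m_2\ge D$, since $m_1\ge m_2$. Hence all moments of $\eta$ are zero.

The law $\mu(r)=\rho(r_1)/(r_1+1)$ on $\Lambda_2$ has rank law $\rho$. By Equation \eqref{u properties}, $\mu+\delta\eta\ge0$ for small $\delta>0$. As $\eta\ne0$, the law $\mu$ is not determinate.
\end{proof}

\begin{remark}
The criterion reaches beyond the growth conditions of \cite{W17,SW}. Let $h\ge2$ be an integer, let $\alpha>1/h$, and let $\rho(a)$ be proportional to $p^{-\alpha a^2}$ on the multiples of $h$ and zero elsewhere. The sets $\{h,h+1,2h,2h+1,\dots,jh,jh+1\}$, with or without the point $1$, have $\Phi_S(a)\le a^2/h+a$ on the support of $\rho$. Letting $j\to\infty$ gives $I_0=I_1=0$. Any $S\subset h\N$ has $\Phi_S(a)\le a^2/(2h)+a$, so Equation \eqref{lacunary} cannot hold. Every law with this rank law is therefore determinate. Here the mean of $p^{m\rk G}$ has order $p^{m^2/(4\alpha)}$, and $\alpha$ can be arbitrarily small.
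\end{remark}

\section{Conclusion}
We have separated the moment problem for abelian $p$-groups into moment problems on a geometric lattice. This gave a formula for all solutions (Theorem \ref{main 1}) and an exact criterion for determinacy in terms of the rank (Theorem \ref{main 4}).

For the Selmer moments, the outcome depends on the square structure. With it, only the probability of odd parity is free (Theorem \ref{main 2}). If a single multiplicity is allowed to be odd, infinitely many new extreme solutions appear (Theorem \ref{main 3}). Corollary \ref{cor curves} remains conditional on the values of the moments, which are conjectural for the family of all elliptic curves over $\Q$.

Two questions are left open. For $k\ge3$, Lemma \ref{identify} describes the laws with the Selmer moments by explicit linear inequalities, but we have found the extreme points only on the faces treated in Theorem \ref{main 3}. Also, when the condition in Theorem \ref{main 4}(2) fails, we have no criterion for an individual law to be determinate other than the inequalities in Theorem \ref{main 1}.

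\appendix

\section{Properties of $H_n(x)$}\label{app H}
Here we prove the positivity statements used in Lemma \ref{simplex lemma}. We write $f\preceq g$ if $g-f$ has non-negative coefficients. The two Pascal rules for Gaussian binomial coefficients give
\begin{equation}\label{pascal}
0\preceq H_n\preceq H_{n+1},\qquad 0\preceq xH_n\preceq H_{n+1}.
\end{equation}
We also use the classical recurrence \cite[Chapter 3]{And}
\begin{equation}\label{recurrence}
H_{n+2}=(1+x)H_{n+1}-(1-q^{n+1})xH_n .
\end{equation}

\begin{lemma}\label{H lemma}
Let $K_{s,n}$, $Q_{s,n}$ and $W_\sigma$ be as in Equations \eqref{K def} and \eqref{QW def}. For $\sigma\in\{0,1\}$ and even $n$, the coefficients of $Q_{\sigma,n}/H_n(-1)$ are non-negative, and they increase to those of $W_\sigma$ as $n\to\infty$. Moreover, $K_{s,n}\succeq0$ for all $s,n\in\N$.
\end{lemma}
\begin{proof}
For even $n$ put $R_{s,n}=Q_{s,n}/H_n(-1)$. Equation \eqref{recurrence} gives $H_{n+2}(-1)=(1-q^{n+1})H_n(-1)$, and then
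\begin{align*}
R_{s,n+2}-R_{s,n}&=\frac{x^s\bigl(H_{n+1}-(1-q^{n+1})H_n\bigr)}{H_{n+2}(-1)},\\
R_{s,n+2}-R_{s+2,n}&=\frac{x^s\bigl(H_{n+1}-(1-q^{n+1})xH_n\bigr)}{H_{n+2}(-1)}.
\end{align*}
Both right sides have non-negative coefficients by Equation \eqref{pascal}. We have $R_{0,0}=0$ and $R_{1,0}=1$. As $n\to\infty$ through even values, $H_n(-1)\to\theta$, and $H_n(x)\to\sum_jx^j/(q)_j=1/(x;q)_\infty$ coefficientwise. The first identity therefore proves the first assertion.

The second identity gives $R_{s,n}\preceq R_{\bar s,n+s-\bar s}\preceq W_{\bar s}$. By Equation \eqref{K expand}, $K_{s,n}\succeq0$ for even $n$.

For odd $n$ we have $K_{s,n}=\theta x^sJ_n$, where $J_n=H_n/(1+x)$. Here $J_1=1$, and Equation \eqref{recurrence} gives $J_{n+2}=H_{n+1}-(1-q^{n+1})xJ_n$. If $J_n\succeq0$, then $xJ_n\preceq H_n\preceq H_{n+1}$, so that $J_{n+2}\succeq0$. This completes the proof by induction.
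\end{proof}

\section{Moment theory}\label{app moments}
The two lemmas below are standard, and we include their short proofs. The second belongs to the theory of discrete Chebyshev systems \cite{KS}.

\begin{lemma}\label{compactness}
Let $X_j$ be random finite $\Z/N\Z$-modules whose moments converge to finite limits. Then some subsequence converges in total variation to a law with the limiting moments.
\end{lemma}
\begin{proof}
By Equation \eqref{hom sur}, the mean of $|X_j|=\#\Hom(X_j,\Z/N\Z)$ is bounded for large $j$. There are finitely many modules of each order, so the sequence is tight and a subsequence converges in total variation. The mean of $\#\Sur(X_j,A)^2\le\#\Hom(X_j,A\times A)$ is also bounded for large $j$. By uniform integrability, the moments pass to the limit.
\end{proof}

\begin{lemma}\label{cone}
Every real polynomial which is non-negative on $\Omega=\{p,p^2,\dots\}$ is a non-negative linear combination of the polynomials $(-1)^{|S|}P_S$ with $S$ admissible.
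\end{lemma}
\begin{proof}
The polynomials of degree at most $d$ which are non-negative on $\Omega$ form a closed finite-dimensional cone containing no line. Such a cone is generated by its extreme rays. Let $P$ span one of them, and let $S=\{s\ge1:P(p^s)=0\}$.

If $|S|<\deg P$, then $|P_S|/P$ is bounded on the points of $\Omega$ where $P\ne0$. So $P\pm\delta P_S$ lies in the cone for small $\delta$, which contradicts extremality. Hence $P$ is a multiple of $P_S$.

For $a\notin S$, the sign of $P_S(p^a)$ is $(-1)^{\#\{s\in S:\,s<a\}}$. This sign must be the same for all $a\ge1$ outside $S$. Therefore $S$ is admissible and the sign is $(-1)^{|S|}$.
\end{proof}

\end{document}
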